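\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
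\newtheorem{pro}[thm]{Proposition}

\title{Higher cohomology of the vector fields Lie algebra with coefficients in
differential operators on symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a manifold of dimension $n\geq2$ and $\cS_k$ the space of symmetric
contravariant $k$-tensor fields on $M$. Lecomte and Ovsienko determined the first
cohomology of $\Vect(M)$ with coefficients in the differential operators from
$\cS_k$ to $\cS_\ell$. We determine the differential cohomology, for all $k$ and
$\ell$, in every degree $p<\max(n,\,2n-\lceil2\sqrt n\,\rceil)$. A basis is given
by explicit cocycles indexed by partitions into distinct odd parts. For
infinitely many $n$ the formula fails in a degree below $2n-\sqrt{2n}+3/2$, so the
range is optimal up to the coefficient of $\sqrt n$.
\end{abstract}

\section{Introduction and the Main Theorem}

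Let $M$ be a connected smooth manifold of dimension $n\geq2$. The space of
differential operators on $M$, as a module over the Lie algebra $\Vect(M)$ of
vector fields, is a deformation of the space of symbols. Such deformations are
governed by the cohomology of $\Vect(M)$ with coefficients in operators acting on
symbols.

The first cohomology space was computed by Lecomte and Ovsienko \cite{LO}. Some
classes of degree two appear as obstructions in the work of Agrebaoui, Ammar,
Lecomte and Ovsienko \cite{AALO}. There are analogues of \cite{LO} for forms and
skew-symmetric tensors \cite{AAL} and for the diffeomorphism group \cite{Bou}; the
case of the line goes back to Feigin and Fuchs \cite{FF}. For $n\geq2$ we know of
no earlier determination of these spaces in degree two or more. This is the
subject of the present article.

\subsection{Differential operators on symbols}

Let $\cS_k$ be the space of sections of $S^kTM$, and $\cD(\cS_k,\cS_\ell)$ the
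$\Vect(M)$-module of linear differential operators from $\cS_k$ to $\cS_\ell$. All
cochains will be \emph{differential}: $c(X_1,\dots,X_p)(P)$ is a multidifferential
operator of finite order in $X_1,\dots,X_p,P$. In degree one this does not change
the cohomology \cite{LO}.

We express the answer through
\[
\cH^q(M)=\rH^q(\Vect(M);C^\infty(M)),\qquad \cH^q(M)=0\ \text{ for }q<0 .
\]
By a theorem of Losik \cite{Los,Fuc}, this is the real cohomology of the principal
$\mathrm U(n)$-bundle associated with $TM\otimes\bbC$. In low degrees,
\begin{equation}\label{low}
\cH^0=\bbR,\qquad \cH^1=\bbR\oplus\rH^1_{\rm DR}(M),\qquad
\cH^2=\rH^1_{\rm DR}(M)\oplus\rH^2_{\rm DR}(M).
\end{equation}

\subsection{The Main Theorem}

Let $r_\ell(j)$ be the number of partitions of $j$ into distinct odd parts, the
part $1$ being forbidden when $\ell=0$. Thus $r_\ell(0)=1$, and $r_\ell(j)=0$ for
$j<0$. Put
\[
N(n)=\max\big(n,\;2n-\lceil2\sqrt n\,\rceil\big).
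\]

\begin{thm}\label{Main}
Let $k,\ell\geq0$ and $d=k-\ell$. For every $p<N(n)$,
\begin{equation}\label{Result}
\rH^p(\Vect(M);\cD(\cS_k,\cS_\ell))\cong
\cH^{p-d}(M)^{\oplus r_\ell(d)}\oplus\cH^{p-d+1}(M)^{\oplus r_\ell(d-2)} .
\end{equation}
\end{thm}

The case $p=1$ is the main theorem of \cite{LO}. For $n=2$ the statement contains
nothing beyond \cite{LO}, so we prove it for $n\geq3$; see Section \ref{Proof}. The
case $p=2$ gives the space of obstructions to deformations.

\begin{cor}
If $n\geq3$, then
\[
\rH^2(\Vect(M);\cD(\cS_k,\cS_\ell))=
\begin{cases}
\rH^1_{\rm DR}(M)\oplus\rH^2_{\rm DR}(M),&k-\ell=0,\\
\bbR\oplus\rH^1_{\rm DR}(M),&k-\ell=1,\ \ell\neq0,\\
\bbR\oplus\rH^1_{\rm DR}(M),&k-\ell=2,\\
\bbR,&k-\ell=3,\ \ell\neq0,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{cor}

We do not compute the cohomology for $p\geq N(n)$. Section \ref{Range} shows that
\eqref{Result} is false for $n=p=2$ and, for infinitely many $n$, in some degree
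below $2n-\sqrt{2n}+3/2$.

\subsection{The method}

The reduction to the Lie algebra $L_1(n)$ of vector fields vanishing to second
order at a point is the classical one of Gelfand, Fuchs and Losik. The homology of
$L_1(n)$ is known when $n$ is large compared with the weight. This is Fuchs's
stability theorem \cite{Fuc83}, later expressed in terms of graphs
\cite{Kap,Mer,MMS} and extended to arbitrary operads by Dotsenko \cite{Dot}.

Here the weight can be as large as $k-\ell$, and we need a range that does not
depend on it. We pass from $n=\infty$ to finite $n$ by the derived specialization
of Sam, Snowden and Weyman \cite{SS,SSW}, which refines Koike's modification rule
\cite{Koi}. The main new step is Lemma \ref{Estimate}, which bounds from below the
degrees in which this passage can create or destroy the classes that concern us.

\section{Non-trivial cohomology classes}\label{Classes}

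We first describe the cocycles behind \eqref{Result}. Let $V=\bbR^n$, $v\in V$ and
$\eta,\xi\in V^*$. Consider the $1$-cochains
$A^i_{jr}:X\mapsto\partial_j\partial_rX^i(0)$, which anticommute. Form the matrix
$\bbA=(A^i_{jr}v^j)$ and the vector $W=\bbA v$, and put
\begin{equation}\label{Gens}
a=\la v,\eta\ra,\quad b=\la v,\xi\ra,\quad
\alpha=\la W,\eta\ra,\quad\beta=\la W,\xi\ra,\quad c_j=\tr\,\bbA^j .
\end{equation}
Note that $c_j=0$ for even $j$. A polynomial of degree $k$ in $v$ and $\ell$ in
$\xi$, independent of $\eta$, will be read as a linear map $S^kV\to S^\ell V$,
through its values on the powers $v^k$.

\subsection{Case $p=k-\ell$}

To a partition $J$ of $d$ counted by $r_\ell(d)$ we attach the monomial
\[
b^\ell\prod_{j\in J}c_j\quad(1\notin J),\qquad\qquad
\beta\,b^{\ell-1}\prod_{j\in J,\ j\neq1}c_j\quad(1\in J).
\]
Let $\nabla$ be a torsion-free connection on $M$. The map $X\mapsto L_X\nabla$ is a
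$1$-cocycle with values in the sections of $S^2T^*M\otimes TM$. Substituting it for
$A$ in the monomial, we obtain a $d$-cocycle $\gamma_J$ with values in the
operators of order zero from $\cS_k$ to $\cS_\ell$.

\subsection{Case $p=k-\ell-1$}

Let $\gamma_{\rm Vey}$ be a $1$-cocycle representing the class in
$\rH^1(\Vect(M);\cD(\cS_{\ell+2},\cS_\ell))$ found in \cite{LO}; it is non-trivial
on every ball. Let $J$ be a partition counted by $r_\ell(d-2)$, and take $\gamma_J$
with values in $\cD(\cS_k,\cS_{\ell+2})$. Composition of operators gives a
$(d-1)$-cocycle $\gamma_{\rm Vey}\smile\gamma_J$.

We will show that, in degrees less than $N(n)$, these two families form a basis of
the cohomology over the ring $\cH(M)$.

\section{Homology of the Lie algebra $L_1(n)$}\label{L1}

In this section $V=\bbC^n$ and $n\geq3$. Let
\[
L_1(n)=\bigoplus_{j\geq1}\fg_j,\qquad\fg_j=S^{j+1}V^*\otimes V,
\]
with $\fg_j$ of weight $j$. Let $\rH_{p,w}(n)$ be the part of weight $w$ of
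$\rH_p(L_1(n);\bbC)$. It vanishes for $w<p$.

For partitions $\lambda,\mu$ having at most $n$ rows in total, let
$V_n[\lambda;\mu]$ be the irreducible $\GL_n$-module of highest weight
$(\mu_1,\mu_2,\dots,-\lambda_2,-\lambda_1)$. Call it \emph{small} if $\lambda$ has at
most one row and $\mu$ at most two.

\begin{thm}\label{Stab}
Let $T=V_n[\lambda;\mu]$ be small.

(i) If $p<N(n)$ and $w\neq p$, then $T$ does not occur in $\rH_{p,w}(n)$.

(ii) If $p\leq N(n)$, the multiplicity of $T$ in $\rH_{p,p}(n)$ depends only on
$p,\lambda,\mu$, and not on $n$.
\end{thm}

\subsection{Stable homology}

We use the category of algebraic representations of $\GL_\infty$
\cite[\S3]{SS}. Its objects have finite length; they are the subquotients of finite
sums of mixed tensor powers of $V_\infty$ and of its restricted dual $V_*$. The
morphisms between mixed tensor powers have a basis made of contractions and
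permutations. The simple objects $V[\lambda;\mu]$ are indexed by all pairs of
partitions. The injective envelope of $V[\lambda;\mu]$ is
$\bbS_\lambda(V_*)\otimes\bbS_\mu(V_\infty)$, where $\bbS_\lambda$ is the Schur
functor.

The chains of weight $w$ of $L_1(\infty)$ form a finite complex $C_{\bullet,w}$ of
injective objects. The complex
$\Hom(C_{\bullet,w},V_*^{\otimes r}\otimes V_\infty^{\otimes s})$ is spanned by
graphs with $r$ input legs and $s$ output legs, each leg being attached to a
vertex. The vertices are odd, and each has one output and at least two unordered
inputs. The differential splits a vertex. A connected graph is either a rooted tree
or a \emph{wheel}, that is, a graph with one oriented cycle and no output leg.

We use the following known result (\cite{Fuc83}, \cite[\S4.1]{Mer}; see also
\cite{MMS,Dot}). \emph{The cohomology of this graph complex is concentrated on the
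graphs all of whose vertices have two inputs. It is the span of these graphs modulo
the Jacobi identity. Thus the trees give Lie words, and the wheels give cyclic
words, in the inputs regarded as odd letters.}

For a superspace $Y$, let $\fL(Y)$ be the part of degree at least two of the free
Lie superalgebra on $Y$, and $\Cyc(Y)$ the space of non-empty cyclic words.
Symmetric powers and Schur functors are taken in the super sense.

\begin{pro}\label{Stable}
The complex $C_{\bullet,w}$ has homology only in degree $w$; denote it by $H_w$.
Let $\sigma,\tau$ be the transposes of $\lambda,\mu$. The multiplicity of
$V[\lambda;\mu]$ in $H_w$ is zero unless $w=|\sigma|-|\tau|$. In that case it is the
multiplicity of $\bbS_\sigma$ in the functor
\begin{equation}\label{Functor}
Y\longmapsto\bbS_\tau(\fL(Y))\otimes S(\Cyc(Y)).
\end{equation}
\end{pro}

\begin{proof}
The multiplicity of a simple object is the dimension of the space of maps to its
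injective envelope, and taking these maps is an exact functor. The first assertion
therefore follows from the quoted result.

Decorate the inputs by a vector space $E$ and the outputs by a vector space $F$.
The multiplicity we seek is that of $\bbS_\lambda(E)\otimes\bbS_\mu(F)$ in the graph
cohomology. A binary tree with $r$ inputs has $r-1$ vertices, and a binary wheel has
$r$. Hence this cohomology is $S(\fL(\Pi E)\otimes\Pi F)\otimes S(\Cyc(\Pi E))$,
where $\Pi$ changes parity. Apply the Cauchy formula, together with
$\bbS_\sigma(\Pi E)\cong\bbS_\lambda(E)$ and $\bbS_\tau(\Pi F)\cong\bbS_\mu(F)$.
\end{proof}

\subsection{Specialization}

There is a left exact tensor functor $\Gamma_n$, with values in $\GL_n$-modules,
which sends $V_\infty$, $V_*$ and their pairing to $V$, $V^*$ and their pairing
\cite[\S3.4]{SS}. It sends $C_{\bullet,w}$ to the chains of weight $w$ of $L_1(n)$.
By Proposition \ref{Stable}, $C_{\bullet,w}$ is an injective resolution of $H_w$.
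Consequently
\begin{equation}\label{Derived}
\rH_{w-i,w}(n)=\rR^i\Gamma_n(H_w).
\end{equation}

On simple objects the derived functors are given by the following rule
(\cite[\S5]{SSW}, \cite[(3.4.5)]{SS}). Associate with the transposes $\sigma,\tau$
of $\lambda,\mu$ the sets
\[
A=\{\sigma_j-j+1: j\geq1\},\qquad B=\{n-\tau_j+j: j\geq1\}.
\]
\emph{If $A$ meets $B$, all the $\rR^i\Gamma_nV[\lambda;\mu]$ vanish. Otherwise,
exchange finitely many elements of $A$ with equally many elements of $B$ so as to
obtain sets $A^0,B^0$ with $\max A^0<\min B^0$. These are the sets associated with a
pair $\lambda^0,\mu^0$. Then
$\rR^i\Gamma_nV[\lambda;\mu]=V_n[\lambda^0;\mu^0]$ for
\[
i=\#\{(x,x')\in A\times B: x>x'\},
\]
and the other derived functors vanish.} When $i=0$ the pair is unchanged.

Call a composition factor of $H_w$ \emph{exceptional} if $A\cap B=\emptyset$,
$i\geq1$, and $V_n[\lambda^0;\mu^0]$ is small. In view of \eqref{Derived}, we call
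$p=w-i$ its \emph{degree}.

\subsection{The degree of an exceptional factor}

\begin{lem}\label{Estimate}
An exceptional factor has degree $p\geq2n-\lceil2\sqrt n\,\rceil$. If $n=3$ and
$p=2$, then $i\geq2$ and $\mu^0$ has two rows.
\end{lem}

\begin{proof}
Write $\lambda^0=(\kappa)$ and $\mu^0=(m_1,m_2)$, and let $\sigma^0,\tau^0$ be their
transposes. Then
\[
A^0=\bbZ_{\leq1}\setminus\{1-\kappa\},\qquad
B^0=\bbZ_{\geq n-1}\setminus\{n-1+m_2,\ n+m_1\}.
\]
We call the three omitted integers the gaps. The sets $A,B$ arise by exchanging
$U\subset A^0$ with $Z\subset B^0$, where $|U|=|Z|=s\geq1$. Put
\[
e=\#\{(u,x)\in U\times(A^0\setminus U):x>u\},\qquad
f=\#\{(z,x)\in Z\times(B^0\setminus Z):x<z\}.
\]
Then $i=s^2+e+f$.

The $s$ smallest elements of $B$ are the elements $u_1<\dots<u_s$ of $U$, so
$\tau_j=n+j-u_j$ for $j\leq s$. If $e_j$ elements of $A^0\setminus U$ exceed $u_j$,
then $u_j\leq1-(s-j)-e_j$. Next, suppose that the $j$-th element of $B^0$ is not in
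$Z$ and is exceeded by $c$ elements of $Z$. It is then the $(j+c)$-th element of
$B$, so $\tau_{j+c}=\tau^0_j+c$. Summing, we get
\begin{equation}\label{tau}
\sum_{j\leq s}\tau_j\geq s(n+s-1)+e,\qquad t:=\sum_{j>s}\tau_j\geq f.
\end{equation}

(a) \emph{Case $s\geq2$.} Every word of $\fL(Y)$ has at least two letters. So
Proposition \ref{Stable} gives $|\sigma|\geq2|\tau|$, that is, $w\geq|\tau|$. By
\eqref{tau},
\begin{equation}\label{s2}
p\geq|\tau|-i\geq s(n-1)\geq2n-2 .
\end{equation}
This proves the bound, and excludes $n=3$, $p=2$.

(b) \emph{Case $s=1$.} Write $U=\{u\}$ and $Z=\{z\}$. Let $g\in\{0,1\}$ be the number
of gaps of $A^0$ above $u$, and $h\in\{0,1,2\}$ the number of gaps of $B^0$ below
$z$. The rows of $\sigma$ after the first are obtained from $\sigma^0=(1^\kappa)$ by
deleting a row of length $1-g$ and adding a box to $e$ other rows, possibly empty
ones. Thus
\begin{equation}\label{shape}
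\sigma_1=n-1+f+h,\qquad\tau_1=n+e+g,\qquad|\sigma|-\sigma_1=\kappa+e+g-1 .
\end{equation}
The rows of $\sigma$ after the first have length at most $2$, and at most $e$ of them
have length $2$.

Evaluate \eqref{Functor} on the superspace $Y$ with one even letter $y$ and two odd
letters $\theta_1,\theta_2$. Fill the first row of $\sigma$ with $y$, and the rest of
its first and second columns with $\theta_1$ and $\theta_2$ respectively. This
tableau gives a non-zero weight vector of $\bbS_\sigma(Y)$ \cite{BR}. By Pieri's
rule, $\bbS_\tau(\fL)$ is a summand of $S^{\tau_1}(\fL)\otimes\fL^{\otimes t}$. So
there is a non-zero monomial in
\[
S^{\tau_1}(\fL(Y))\otimes\fL(Y)^{\otimes t}\otimes S(\Cyc(Y))
\]
with $\sigma_1$ letters $y$ and $|\sigma|-\sigma_1$ odd letters, of which at most $e$
are $\theta_2$.

Every non-zero word of $\fL(Y)$ contains an odd letter. A word with exactly one odd
letter is a multiple of $(\ad\,y)^j\theta_r$ with $j\geq1$. Such a word is odd, so it
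occurs at most once in the symmetric factor. Let $D_r$ be the number of words
$(\ad\,y)^j\theta_r$ in that factor, and put $D=D_1+D_2$. Let $G$ be the number of
words in the factor $\fL(Y)^{\otimes t}$ that have at least two odd letters. Counting
the odd letters, and then the letters $y$, we find
\begin{align}
|\sigma|-\sigma_1&\geq2\tau_1-D+t+G,\label{odd}\\
\sigma_1&\geq\binom{D_1+1}2+\binom{D_2+1}2+t-G\ \geq\ \varphi(D)+t-G,\label{even}
\end{align}
where $\varphi(D)=\lfloor(D+1)^2/4\rfloor$.

Now $p=|\sigma|-\tau_1-t-1-e-f$. By \eqref{shape} and \eqref{odd},
$p\geq2n-2+g+h-D+G$. By \eqref{even} and $t\geq f$, we have
$G\geq\varphi(D)-n+1-h$. Hence
\begin{equation}\label{key}
p\geq2n-2+g+h-D+\max\big(0,\ \varphi(D)-n+1-h\big).
\end{equation}
The right side is at least $2n-2-D+\max(0,\varphi(D)-n+1)$. The integer-valued
function $\varphi$ is strictly increasing, and the largest $D$ with
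$\varphi(D)\leq n-1$ is $D_0=\lceil2\sqrt n\,\rceil-2$. For $D>D_0$ we therefore have
$\varphi(D)-n+1\geq D-D_0$. In all cases $p\geq2n-2-D_0$, which is the required
bound.

Finally, let $n=3$ and $p=2$. Then \eqref{key} gives $D\geq2+g+h$ and
$\varphi(D)\leq D-g$. Since $\varphi(D)>D$ for $D\geq3$, we get $D=2$ and $g=h=0$.
The equality $h=0$ forces $m_2\geq1$. If $i=1$, then $e=f=0$, so $\sigma_1=2$,
$D_2=0$ and $D_1=2$. This contradicts \eqref{even}.
\end{proof}

\subsection{Proof of Theorem \ref{Stab}}

Apply the long exact sequences of $\rR\Gamma_n$ to a composition series of $H_w$,
and use \eqref{Derived}. For $w>p$, the module $T$ can occur in $\rH_{p,w}(n)$ only
if it comes from an exceptional factor of degree $p$. Its multiplicity in
$\rH_{p,p}(n)=\Gamma_n(H_p)$ equals that of $V[\lambda;\mu]$ in $H_p$, unless $H_p$
has an exceptional factor with $i=1$; such a factor has degree $p-1$.

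For $n\geq4$ we have $N(n)=2n-\lceil2\sqrt n\,\rceil$, so Lemma \ref{Estimate} proves
both assertions. For $n=3$ it proves (ii). It also proves (i), except when $p=2$,
$w\geq4$ and $\mu$ has two rows.

In this last case the first two coordinates of the highest weight of $T$ are
positive. A $2$-chain of such a weight is a combination of the chains
$x_3^q\partial_1\wedge x_3^{q'}\partial_2$ with $q,q'\geq2$ and $q+q'=w+2$. One of
$q,q'$ is at least $3$, say $q$. The chain is then, up to sign, the boundary of
\[
x_3x_1\partial_1\wedge x_3^{q-1}\partial_1\wedge x_3^{q'}\partial_2 .
\]
So $T$ does not occur, and Theorem \ref{Stab} is proved. \qed

\section{Relative cohomology}\label{Relative}

We return to $V=\bbR^n$; complexification does not affect the dimensions below.

\subsection{The relative complex}

Let $\cN$ be the space of maps $P\mapsto(DP)(0)$, where $D\in\cD(\cS_k,\cS_\ell)$ on
$\bbR^n$. We represent such a map by the polynomial
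\[
F(v,\eta,\xi)=\big\la D(e^{\la\eta,x\ra}v^k)(0),\,\xi^\ell\big\ra .
\]
Its degree in $\eta$ is the order of the operator. The Lie algebra
$\gl_n\ltimes L_1(n)$ acts on $\cN$. A field $X\in L_1(n)$ acts by
$D\mapsto-D\circ L_X$. For the field $X_0e^{\la\zeta,x\ra}$, where $X_0\in V$, this
reads
\begin{equation}\label{Action}
F\longmapsto\big(\la\zeta,v\ra\,X_0^i\partial_{v^i}-\la X_0,\eta\ra\big)
F(v,\eta+\zeta,\xi),
\end{equation}
and one keeps the terms of degree at least two in $\zeta$.

The complex of cochains relative to $\gl_n$ is
\[
K_{k,\ell}(n)=C^\bullet(L_1(n);\cN)^{\GL_n}.
\]
By invariance under homotheties, a cochain of weight $w$ and degree $m$ in $\eta$
satisfies $w+m=d$. So the complex is finite-dimensional and vanishes in degrees
above $d$.

Consider the free graded-commutative algebras
\[
\cA=\bbR[a,b]\otimes\Lambda(\alpha,\beta,c_1,c_3,c_5,\dots),\qquad
\cB=\bbR[b]\otimes\Lambda(\alpha,\beta,c_3,c_5,\dots).
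\]
They are graded by the degrees $(p,k,\ell)$ of the expressions \eqref{Gens} in $A$,
$v$ and $\xi$.

\begin{thm}\label{Rel}
If $n\geq3$ and $p<N(n)$, then $\rH^p(K_{k,\ell}(n))\cong\cB^p_{k,\ell}$. Each
monomial of $\cB^p_{k,\ell}$ is the term of highest order of a cocycle, and these
cocycles form a basis.
\end{thm}

\subsection{Filtration by the order}

Filter $K_{k,\ell}(n)$ by the degree $m$ in $\eta$. The action \eqref{Action} lowers
$m$, so the first term of the spectral sequence is
\[
E_1^{p,m}(n)=\Hom_{\GL_n}\big(\rH_{p,d-m}(n),\
S^kV^*\otimes S^mV\otimes S^\ell V\big).
\]
By Pieri's rule, the irreducible components of
$S^kV^*\otimes S^mV\otimes S^\ell V$ are small, and their multiplicities are the same
for all $n\geq3$.

For $n'\geq n$, restriction to $\bbR^n\subset\bbR^{n'}$ gives a morphism of filtered
complexes $K_{k,\ell}(n')\to K_{k,\ell}(n)$, because \eqref{Action} does not involve
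the dimension. By the first fundamental theorem of invariant theory, it is onto in
each weight.

\begin{lem}\label{E1}
If $p<N(n)$ and $m\neq d-p$, then $E_1^{p,m}(n)=0$. If $p\leq N(n)$, then
$E_1^{p,d-p}(n)=\cA^p_{k,\ell}$. When $n$ is large compared with $k$ and $\ell$, both
statements hold for all $p$.
\end{lem}

\begin{proof}
In large dimension $n'$, the two fundamental theorems of invariant theory identify
the associated graded complex with a complex of graphs. The inputs are filled with
$v$, the outputs with $\eta$ or $\xi$, and the edges without vertices, $a$ and $b$,
are allowed. We apply the result on graph cohomology with a single odd letter
$\theta$. The only Lie word of length at least two is $[\theta,\theta]$; it gives
$\alpha$ and $\beta$. The non-zero cyclic words are $\theta^j$ with $j$ odd; they
give the $c_j$. Hence $E_1(n')=\cA_{k,\ell}$, concentrated on the line $m=d-p$.

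For general $n$, the vanishing is Theorem \ref{Stab}(i). Every cochain whose degree
equals its weight is closed for the graded differential. So restriction maps
$E_1^{p,d-p}(n')$ onto $E_1^{p,d-p}(n)$. For $p\leq N(n)$ these two spaces have the
same dimension, by Theorem \ref{Stab}(ii).
\end{proof}

\subsection{The first differential}

\begin{lem}\label{d1}
On $\cA$, the differential of $E_1$ is
\[
d_1=\big(c_1+\tfrac12\alpha\,\partial_a+\beta\,\partial_b\big)\,\partial_a .
\]
\end{lem}

\begin{proof}
The terms of \eqref{Action} that are quadratic in $\zeta$ give
\begin{equation}\label{d1raw}
d_1=A^i_{jr}\big(v^j\partial_{v^i}\partial_{\eta_r}
-\tfrac12\eta_i\,\partial_{\eta_j}\partial_{\eta_r}\big).
\end{equation}
We compute modulo the coboundaries of $\fg_2^*$, that is, modulo the Jacobi identity
for $A$. It implies
\[
\bbA W\equiv0,\qquad A^i_{jr}W^j\equiv-2(\bbA^2)^i_r .
\]
Consider the odd derivation $Q=W^i\partial_{v^i}$. We have $Qa=\alpha$ and
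$Qb=\beta$. The first relation gives $Q\alpha\equiv Q\beta\equiv0$. The second shows
that $Qc_j$ is a multiple of $c_{j+1}$, which is zero for $j$ odd. Thus
$Q\equiv\alpha\partial_a+\beta\partial_b$ on $\cA$.

The variable $\eta$ enters only through $a$ and $\alpha$. The terms of
\eqref{d1raw} in which every $\eta$-derivative falls on $a$ add up to
$(c_1+Q-\frac12\alpha\partial_a)\partial_a$. When an $\eta$-derivative falls on
$\alpha$, it produces a factor $W$. Each resulting term contains either $\bbA W$ or
$\tr\,\bbA^2$, and so vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{Rel}}

Put $\Theta=\frac12\alpha\partial_a+\beta\partial_b$ and
$\Phi=1+\Theta\,\partial/\partial c_1$. Since $\Theta$ is odd and $\Theta^2=0$, the
operator $\Phi$ is invertible and $\Phi\,c_1\Phi^{-1}=c_1+\Theta$. Moreover, $\Phi$
preserves the three degrees, commutes with $\partial_a$, and is the identity on
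$\cB$. By Lemma \ref{d1},
\[
d_1=\Phi\,(c_1\partial_a)\,\Phi^{-1}.
\]
The cohomology of $c_1\partial_a$ on $\bbR[a]\otimes\Lambda(c_1)$ is spanned by $1$.
Therefore the cohomology of $(\cA,d_1)$ is $\cB$.

In large dimension $n'$, the term $E_1$ lies on a single line, so the spectral
sequence degenerates at $E_2$. Every monomial of $\cB$ is then the term of highest
order of a cocycle.

In dimension $n$ and degree $p<N(n)$, Lemma \ref{E1} applies to the degrees $p-1$,
$p$ and $p+1$ on that line. It shows that $E_2$ in degree $p$ is $\cB^p_{k,\ell}$,
placed at $m=d-p$. No higher differential arrives there, because $E_1$ in degree
$p-1$ is concentrated at $m=d-p+1$. No higher differential leaves, because each
class is the restriction of a cocycle of $K_{k,\ell}(n')$. \qed

\section{Proof of Theorem \ref{Main}}\label{Proof}

\subsection{From the relative complex to a manifold}

The next statement is an instance of the classical description of differential
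cohomology (cf.\ \cite{Los,Fuc}). It holds in all degrees.

\begin{pro}\label{Global}
For every $n\geq2$ there is an isomorphism of graded $\cH(M)$-modules
\[
\rH(\Vect(M);\cD(\cS_k,\cS_\ell))\cong\cH(M)\otimes\rH(K_{k,\ell}(n)).
\]
\end{pro}

\begin{proof}
Fix $m\geq\max(d,0)$. Let $P\to M$ be the bundle of frames of order $m+1$. Its
structure group $G$ is the semidirect product of $\GL_n$ and a unipotent group; let
$\fg$ be the Lie algebra of $G$. The operators of order at most $m$ are the sections
of the bundle associated with the corresponding $G$-module $\cN_m\subset\cN$.

Lifting vector fields to $P$ identifies $J^{m+1}TM$ with $TP/G$. So the cochains of
order at most $m+1$ in each vector field, with values in operators of order at most
$m$, are the equivariant forms $\Omega(P;\cN_m)^G$. By Cartan's formula, their
differential is the de Rham differential.

The normal coordinates of a connection reduce $P$ to $\GL_n$, and hence define a
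$G$-equivariant map $\pi:P\to\GL_n\backslash G$. The equivariant $\cN_m$-valued forms
on $\GL_n\backslash G$ make up the complex $C(\fg,\gl_n;\cN_m)$. Since $m\geq d$,
this is $K_{k,\ell}(n)$. We obtain a morphism of complexes of fine sheaves on $M$,
\begin{equation}\label{LH}
\Omega(P)^G\otimes K_{k,\ell}(n)\longrightarrow\Omega(P;\cN_m)^G,\qquad
\omega\otimes F\longmapsto\omega\wedge\pi^*F .
\end{equation}

Over a ball, trivialize $P$ by a section of the reduction. By the Poincar\'e lemma,
the map induced by \eqref{LH} in cohomology is the product
\[
\rH(\fg)\otimes\rH(\fg,\gl_n;\cN_m)\longrightarrow\rH(\fg;\cN_m).
\]
Here $\gl_n$ acts semisimply on all the cochain spaces. The Hochschild--Serre
spectral sequence of the unipotent ideal therefore shows that $\rH(\fg)=\rH(\gl_n)$
and that the product is an isomorphism.

A morphism of complexes of fine sheaves which is an isomorphism on local cohomology
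in degrees $\leq q$ is also one on global cohomology in degrees $\leq q$. Thus
\eqref{LH} is a quasi-isomorphism. It remains to take the direct limit over $m$,
using the same connection throughout.
\end{proof}

The same local-to-global principle gives \eqref{low}. Indeed, in degrees at most
two, $\rH(\gl_n)$ is spanned by $1$ and the trace, and the trace extends to the
global cocycle given by the divergence with respect to a positive density.

\subsection{Counting the classes}

The monomials of $\cB_{k,\ell}$ are
\[
\alpha^\varepsilon\beta^{\varepsilon'}b^{\ell-\varepsilon'}\prod_{j\in I}c_j ,
\qquad 2\varepsilon+\varepsilon'+\sum_{j\in I}j=d,
\]
where $\varepsilon,\varepsilon'\in\{0,1\}$, $\varepsilon'\leq\ell$, and $I$ is a set
of odd integers $\geq3$. Such a monomial has degree $d-\varepsilon$. If we regard
$\beta$ as the part $1$, we find $r_\ell(d)$ monomials of degree $d$ and
$r_\ell(d-2)$ of degree $d-1$. Theorem \ref{Rel} and Proposition \ref{Global} now
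give \eqref{Result}. Theorem \ref{Main} is proved. \qed

\subsection{The basis of Section \ref{Classes}}

On a coordinate ball, the cocycle $L_X\nabla$ is cohomologous to that of the flat
connection, which is $A$. So $\gamma_J$ restricts to the class of the monomial
attached to $J$. The cocycle $\gamma_{\rm Vey}$ restricts to a non-zero multiple of
the class with leading term $\alpha b^\ell$.

Up to sign, composition with $\alpha b^\ell$ turns $b^{\ell+2}\prod c_j$ into
$\alpha b^\ell\prod c_j$. By polarization, it turns $\beta b^{\ell+1}\prod c_j$ into
\[
\frac1{\ell+2}\,Q(\alpha b^\ell)\prod c_j\equiv
\pm\frac{\ell}{\ell+2}\,\alpha\beta b^{\ell-1}\prod c_j .
\]
In degrees less than $N(n)$, the two families therefore restrict to the basis of
Theorem \ref{Rel}, up to non-zero factors. By the local-to-global principle, they
form a basis over $\cH(M)$ in these degrees.

\section{The range of the theorem}\label{Range}

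In this section $M=\bbR^n$. Suppose that $\dim\rH^q(K_{k,\ell}(n))$ differs from
$\dim\cB^q_{k,\ell}$ for some $q$. By Proposition \ref{Global}, formula
\eqref{Result} then fails in the least such degree.

\subsection{Case $n=2$}

\begin{pro}
If $n=2$, $\ell\geq2$ and $k=\ell+3$, then
$\dim\rH^2(K_{k,\ell}(2))\geq2$, whereas $\dim\cB^2_{k,\ell}=1$.
\end{pro}

\begin{proof}
Let $U_j$ be the irreducible $\mathrm{SL}_2$-module of dimension $j+1$, so that
$\fg_j=U_{j+2}+U_j$. By the Clebsch--Gordan formula, the Euler characteristics of
the chains of $L_1(2)$ in weights $w=0,1,2,3$ are
\[
U_0,\qquad-U_3-U_1,\qquad U_4+2U_0,\qquad U_7+U_5+2U_1 .
\]
Pairing them with $U_{3-w}\otimes U_{\ell+3}\otimes U_\ell$ gives
$\chi(K_{k,\ell}(2))=1-3+2+2=2$. The complex vanishes above degree $3$, and its
$\rH^0$ and $\rH^1$ vanish by \cite{LO}.
\end{proof}

\subsection{Case of large $n$}

\begin{pro}
Let $n+1=\binom{j+1}2$ with $j\geq3$, and put $k=2n+1-j$, $\ell=0$. Then
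\eqref{Result} fails in some degree $p\leq k$, and $k<2n-\sqrt{2n}+3/2$.
\end{pro}

\begin{proof}
The inequality follows from $j=(\sqrt{8n+9}-1)/2$.

We compute $\chi(K_{k,0}(n))$ from $E_1$ and \eqref{Derived}, replacing each $H_w$ by
its composition factors. The factors with $i=0$ contribute the same amount as in
large dimension, namely $\chi(\cB_{k,0})$. It suffices to show that the exceptional
factors make a non-zero contribution.

We use the notation of the proof of Lemma \ref{Estimate}. Only factors with
$w\leq k$ and $\kappa\leq k$ can contribute. If $s\geq2$, then $i\geq4$, and
\eqref{s2} gives $w\geq2n+2>k$. So $s=1$. Now \eqref{shape}, \eqref{odd} and
\eqref{even} give
\[
\kappa\geq2n+1-D_1+(e-D_2)+g+t,\qquad
\binom{D_1+1}2+D_2\leq\binom{j+1}2+f+h-2 .
\]
Recall that $e\geq D_2$, $t\geq f$ and $h\leq2$. Since $\kappa\leq k$, the first
inequality yields $D_1\geq j+f$. The second then forces $f=0$, $D_1=j$, $D_2=0$ and
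$h=2$. Returning to the first, we get $e=g=t=0$ and $\kappa=k$. The only candidate is
therefore
\[
\sigma=(n+1,1^{k-1}),\qquad\tau=(n),\qquad i=1,\qquad w=k,
\]
and it specializes to $S^kV^*$.

This factor does occur in $H_k$. Take $Y$ with one even letter $y$ and one odd letter
$\theta$, and consider the non-zero element
\[
[\theta,\theta]^{\,n-j}\prod_{r=1}^{j}(\ad\,y)^r\theta\ \in\ S^n(\fL(Y)).
\]
It has degree $n+1$ in $y$ and $k-1$ in $\theta$. It is killed by the derivation
$\theta\mapsto y$, $y\mapsto0$, because the odd word $[y,\theta]$ is already one of
its factors. So it is a highest weight vector of type $\bbS_\sigma(Y)$, and
Proposition \ref{Stable} applies.

Hence $\chi(K_{k,0}(n))\neq\chi(\cB_{k,0})$. Both $K_{k,0}(n)$ and $\cB_{k,0}$ vanish
above degree $k$, and the result follows.
\end{proof}

\end{document}
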